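\documentclass[10pt]{amsart}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\RA}{\mathsf{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ext}{\operatorname{\mathsf{Ext}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
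\newcommand{\supp}{\operatorname{\mathsf{supp}}}
\newcommand{\ord}{\operatorname{\mathsf{ord}}}

\begin{document}

\title[Newton polytopes and self-extensions]{Newton polytopes and self-extensions of simple modules over quantum affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chari, Moura and Young conjectured that a finite dimensional simple module $L$ over a quantum affine algebra is prime if and only if $\dim\Ext^1(L,L)=1$. We prove the conjecture for all real modules in all untwisted types: for such modules, $\dim\Ext^1(L,L)$ is the number of prime factors of $L$. For imaginary modules, we prove the ``if'' part and disprove the ``only if'' part. In every untwisted type other than $A_1$, the dimension of $\Ext^1(L,L)$ is unbounded on prime modules. The main tools are Newton polytopes and a monoidal version of the left Bongartz completion.
\end{abstract}

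\maketitle

\tableofcontents

\section{Introduction}

Let $\g$ be a finite dimensional simple Lie algebra and $U=U_q(L\g)$ its quantum loop algebra, defined over the algebraic closure $\kk$ of $\mathbb C(q)$. Let $\C$ be the monoidal category of finite dimensional $U$-modules of type $1$. The simple objects of $\C$ are classified by their Drinfeld polynomials. A tensor product of simple modules is often simple again, so the basic objects are those which cannot be factored.

\begin{definition}[Prime, real and imaginary modules]
(i) A non-trivial simple module is {\em prime} if it is not isomorphic to a tensor product of two non-trivial modules.

(ii) A simple module $L$ is {\em real} if $L\otimes L$ is simple, and {\em imaginary} otherwise.
\end{definition}

For $\g=\mathfrak{sl}_2$ all simple modules are real, and the prime ones are the evaluation modules. In general the prime modules have not been classified, and imaginary modules exist \cite{Lec03}. Chari, Moura and Young proposed a homological test for primality.

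\begin{conjecture}[{\cite{CMY13}}]\label{conj}
A simple module $L\in\C$ is prime if and only if $\dim\Ext^1_\C(L,L)=1$.
\end{conjecture}

They proved the conjecture for $\g=\mathfrak{sl}_2$. For general $\g$, they showed that $\dim\Ext^1(L,L)=1$ forces the Drinfeld polynomial of $L$ to be a power of that of a prime module, and they verified $\dim \Ext^1(L,L)=1$ for an explicit class of prime modules. To our knowledge, the conjecture has remained open for $\g\neq\mathfrak{sl}_2$, even for real modules. The following three theorems settle it.

\begin{theorem}\label{A-thm}
If a simple module $L\in\C$ is a tensor product of $r$ non-trivial modules, then $\dim\Ext^1(L,L)\geq r$. In particular, $\dim\Ext^1(L,L)=1$ implies that $L$ is prime.
\end{theorem}

\begin{theorem}\label{B-thm}
Let $L\in\C$ be a real simple module. Then the prime factorization of $L$ is unique up to order, and $\dim\Ext^1(L,L)$ is the number of prime factors, counted with multiplicity. In particular, Conjecture \ref{conj} holds for all real modules.
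\end{theorem}

\begin{theorem}\label{C-thm}
Suppose that $\g\neq\mathfrak{sl}_2$. For every $k\geq2$ there is a prime module $L\in\C$ with $\dim\Ext^1(L,L)\geq k$. In particular, Conjecture \ref{conj} fails for every $\g\neq\mathfrak{sl}_2$.
\end{theorem}

Our method comes from cluster algebras. Cao \cite{Cao26} showed that a cluster monomial in non-initial variables can be recovered from the Newton polytope of its $F$-polynomial. He places the monomial in its left Bongartz completion \cite{CGY23}, mutates one variable, and evaluates the support function of the polytope at the new variable. This value, a partial $F$-invariant \cite{Cao23}, isolates a single exponent of the monomial. We apply the same test to a self-extension of a real module, and the exponent becomes a bound on the order of a pole.

The link between $\C$ and cluster algebras is due to Hernandez and Leclerc \cite{HL10,HL16}. Kashiwara, Kim, Oh and Park \cite{KKOP24} proved that cluster monomials are classes of real simple modules. The converse is conjectural, and we do not assume it. We therefore construct the completion and its mutations inside $\C$, following the dictionary in Table \ref{table}.

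\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|}
\hline
Cluster algebras & Modules over $U$\\ \hline
Cluster monomials & Real simple modules\\ \hline
Partial $F$-invariant & Pole order $\oo(V,W)$ of the $R$-matrix\\ \hline
$F$-invariant & $\dd(V,W)=\oo(V,W)+\oo(W,V)$\\ \hline
Left Bongartz completion & Heads of $L^{\otimes N}\otimes T$, with $T$ initial and $N\gg0$\\ \hline
Mutation at $P_j$ & Simple module $P_j'$ with $\dd(P_j',P_l)=\delta_{jl}$\\ \hline
\end{tabular}
\medskip
\caption{The dictionary used in Section \ref{sec:newton}}\label{table}
\end{table}

Theorem \ref{A-thm} is a short dimension count. The other two proofs run as follows.
\begin{itemize}
\item[(i)] We complete a real module $L$ to a family of commuting real prime modules $P_1,\ldots,P_s$ with $L\cong\bigotimes_j P_j^{\otimes a_j}$. In a suitable subcategory of $\C$, every class is a Laurent polynomial in the $[P_j]$.
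\item[(ii)] Using unique factorization in the Grothendieck ring, we mutate each non-central $P_j$ to a module $P_j'$.
\item[(iii)] A self-extension $E$ of $L$ is determined by the polar parts of finitely many rational functions, one for each such $j$. The $R$-matrix of $P_j'\otimes P_j$ with $E$ shows that the $j$-th function has a pole of order at most $a_j$. This gives Theorem \ref{B-thm}.
\item[(iv)] For Theorem \ref{C-thm}, we find a seed with $k$ vertices joined by multiple arrows that lie on no oriented triangle. The tensor product of the $k$ one-step mutations has a composition factor $L$ supported on the vertices of a simplex, and $L$ is prime. Because the arrows are multiple, the $k$ spectral parameters still deform $L$ independently to first order.
\end{itemize}

\begin{remark}
Laurent expansions of simple modules in a monoidal cluster, and their relation to $R$-matrix invariants, go back to \cite{KK19,KKOP20}. Their reading as (partial) $F$-invariants is due to \cite{Cao23,CFM26}. Section \ref{sec:polytope} adapts these ideas to families that need not be reachable. Lemma \ref{lem:heads} is a variant of an argument of Kashiwara, Kim, Oh and Park. A monoidal counterpart of cluster-tilting theory is also the subject of the recent preprint \cite{Sak26}, which may overlap with Section \ref{sec:newton}. Finally, \cite{CMY13} allows any $q\in\mathbb C^\times$ that is not a root of unity. We take $q$ transcendental, as in \cite{KKOP20,KKOP24}.
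\end{remark}

\section{Preliminaries on quantum loop algebras}

\subsection{Simple modules and self-extensions}
We follow the notation of \cite{FR99,FM01}. Let $I$ be the set of Dynkin nodes of $\g$. A Laurent monomial $m=\prod Y_{i,a}^{m_{i,a}}$ in the variables $Y_{i,a}$, $(i,a)\in I\times\kk^\times$, is {\em dominant} if all $m_{i,a}\geq0$. The simple module $L(m)$ with {\em highest monomial} $m$ has Drinfeld polynomials $\pi_i(u)=\prod_a(1-au)^{m_{i,a}}$. The Cartan currents $\Phi_i^\pm(u)$ act on its top weight space by the expansions of
\begin{equation}\label{eqn:phi}
\varphi_i(u)=q_i^{\deg\pi_i}\,\pi_i(uq_i^{-1})/\pi_i(uq_i).
\end{equation}
Simple modules $V,W,P,\ldots$ have highest monomials $v,w,p,\ldots$.

Let $A_{i,a}$ be the root monomials of \cite{FR99}. They are multiplicatively independent. We write $m'\leq m$ if $m/m'$ is a product of non-negative powers of them. The module $L(vw)$ occurs once in $V\otimes W$, and every other composition factor has highest monomial $<vw$ \cite{FM01}. We denote by $V_z$ the twist of $V$ by the spectral automorphism; its Drinfeld polynomials are $\pi_i(zu)$.

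Let $D=\kk[\ep]/(\ep^2)$. A self-extension $E$ of $L=L(m)$ is a free $D$-module, with $\ep$ acting by $E\twoheadrightarrow L\hookrightarrow E$. Its top weight space is free of rank one. By \cite{CP01}, the Cartan currents act there by \eqref{eqn:phi} with $\pi_i$ replaced by $\pi_i+\ep\dot\pi_i$, where $\dot\pi_i$ is a polynomial with $\dot\pi_i(0)=0$ and $\deg\dot\pi_i\leq\deg\pi_i$.

\begin{lemma}[{\cite{CMY13}}]\label{lem:inject}
The map $E\mapsto(\dot\pi_i)_{i\in I}$ is linear and injective on $\Ext^1(L,L)$.
\end{lemma}
\begin{proof}
Linearity holds because restriction to the top weight space is exact. Suppose that all $\dot\pi_i=0$. A vector of top weight outside $\ep E$ is then an eigenvector of the Cartan currents, so the submodule it generates has a one-dimensional top weight space. This submodule is a complement to $\ep E$.
\end{proof}

In particular, the trivial module has no non-split self-extension.

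\subsection{$R$-matrices}
The universal $R$-matrix gives isomorphisms
\[\mathcal R_{V,E}(z):V_z\otimes E\to E\otimes V_z\qquad(V,E\in\C)\]
over $\kk[[z]]$. They are natural in $V$ and $E$, and $\mathcal R_{V\otimes V',E}=(\mathcal R_{V,E}\otimes1)(1\otimes\mathcal R_{V',E})$.

Suppose that $V$ is simple, and that $E$ is a simple module or a self-extension of one. On the product of the top weight spaces only the Cartan part of the universal $R$-matrix contributes. It acts by a scalar $\gamma_E(v)\in D[[z]]^\times$. The map $\gamma_E$ extends to a homomorphism on the group of all Laurent monomials, and
\begin{equation}\label{eqn:gamma}
\gamma_E(A_{i,a})=\varphi_i(z^{-1}a^{-1}),
\end{equation}
where $\varphi_i$ is the function \eqref{eqn:phi} for $E$; see \cite[Sections 3, 4]{FR99}.

The {\em normalized $R$-matrix} is $R_{V,E}=\gamma_E(v)^{-1}\mathcal R_{V,E}$. Over $\kk(z)$, the module $V_z\otimes E$ is generated by its top weight space. Hence $R_{V,E}$ is the unique solution of a linear system over $\kk(z)$, so it is rational in $z$. From now on, {\em regular}, {\em pole} and $\ord$ refer to the point $z=1$.

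For simple modules $V$ and $W$, let $\oo(V,W)\geq0$ be the pole order of $R_{V,W}$, and put
\[r_{V,W}(z)=(z-1)^{\oo(V,W)}R_{V,W}(z),\qquad \dd(V,W)=\oo(V,W)+\oo(W,V).\]
We have $R_{W,V}(z^{-1})R_{V,W}(z)=1$. Let $\lambda(V,W)$ be one half of the invariant $\Lambda(V,W)$ of \cite{KKOP20}. By \cite[Section 3]{KKOP20} (see also \cite{FO21}), there is a skew-symmetric bilinear form $\langle-,-\rangle$ on Laurent monomials such that
\[\lambda(V,W)=\oo(V,W)+\langle v,w\rangle,\]
and
\begin{equation}\label{eqn:form}
\langle A_{i,a},m\rangle=-\ord\gamma_{L(m)}(A_{i,a})=m_{i,aq_i^{-1}}-m_{i,aq_i}.
\end{equation}
Thus $\dd(V,W)=\lambda(V,W)+\lambda(W,V)$. We say that $V$ and $W$ {\em commute} if $V\otimes W$ is simple, and we write $V\nabla W$ for the head of $V\otimes W$.

\begin{theorem}[{\cite[Section 3]{KKKO15}, \cite[Sections 3, 4]{KKOP20}}]\label{thm:KKOP}
Let $V,V',W$ be simple modules and $P$ a real simple module.
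\begin{itemize}
\item[(i)] Every composition factor $S$ of $V\otimes V'$ satisfies
\[\lambda(S,W)\leq\lambda(V,W)+\lambda(V',W),\qquad\lambda(W,S)\leq\lambda(W,V)+\lambda(W,V').\]
Both are equalities if $V\otimes V'$ is simple.
\item[(ii)] The module $V\nabla P$ is simple, occurs once in $V\otimes P$, and is isomorphic to the socle of $P\otimes V$. It is the image of $r_{V,P}(1)$, and this map spans $\Hom(V\otimes P,P\otimes V)$. The map $V\mapsto V\nabla P$ is injective on isomorphism classes.
\item[(iii)] Every composition factor $S$ of $V\otimes P$ satisfies $\lambda(S,P)\leq\lambda(V,P)$, with equality exactly when $S\cong V\nabla P$.
\item[(iv)] $V$ and $P$ commute $\iff\dd(V,P)=0\iff V\nabla P\cong P\nabla V$.
\end{itemize}
Statements {\rm(ii)} and {\rm(iii)} also hold with the order of all tensor products and all arguments reversed.
\end{theorem}

By (i) and (iv), a tensor product of pairwise commuting real simple modules is real and simple. By (iii) and (iv), if $\dd(V,P)>0$, then
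\begin{equation}\label{eqn:decrease}
\dd(S,P)<\dd(V,P)\quad\text{for every composition factor $S$ of }V\otimes P.
\end{equation}

\subsection{Monoidal categorification}\label{sec:categorification}
The set $I\times\kk^\times$ is partitioned into {\em components}, namely the spectral shifts of the index set of the Hernandez--Leclerc category $\C^0_\g$. Each $A_{i,a}$ involves only one component. Simple modules whose highest monomials involve disjoint sets of components commute \cite{Cha02,HL10}.

In \cite{KKOP24}, a component is enumerated by $\mathbb Z$, along an infinite concatenation of reduced words for the longest element of a simply-laced Weyl group. The Dynkin diagram $\Delta$ of this group is that of $\g$ in types $ADE$. It is $A_{2n-1},D_{n+1},E_6,D_4$ in types $B_n,C_n,F_4,G_2$ respectively. Let $f$ be the number of its nodes.

By a {\em window} we mean the subset $J$ of a component given by an even number of consecutive reduced words. Every finite subset of a component lies in a window. A window is a disjoint union of $f$ strings
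\[\{(i,b),(i,bq_i^2),\ldots,(i,bq_i^{2e})\}.\]
For a window $J$ of size $s$, we use the following notation.
\begin{itemize}
\item $\MM\cong\mathbb Z^s$ is the group of Laurent monomials in the $Y_{i,a}$ with $(i,a)\in J$.
\item $\RA$ is the intersection of $\MM$ with the group generated by all root monomials. It has rank $s-f$. A basis consists of the $A_{i,aq_i}$ with $(i,a),(i,aq_i^2)\in J$.
\item $\C_J$ is the Serre subcategory generated by the $L(m)$ with $m\in\MM$. It is closed under tensor products. We put $K=K_0(\C_J)\otimes\mathbb C$.
\item $T_{i,a}=L(t_{i,a})$, where $t_{i,a}=Y_{i,b}Y_{i,bq_i^2}\cdots Y_{i,a}$ and $(i,b)$ is the first element of the string containing $(i,a)\in J$.
\end{itemize}
The ring $K$ is a polynomial ring in $s$ variables \cite{FR99}. The $t_{i,a}$ form a basis of $\MM$. By \eqref{eqn:form}, the basis of $\RA$ satisfies
\begin{equation}\label{eqn:dual}
\langle A_{i,aq_i},t_{j,b}\rangle=\delta_{(i,a),(j,b)}.
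\end{equation}
Hence $c\mapsto\langle c,-\rangle$ embeds $\RA$ as a direct summand of $\Hom(\MM,\mathbb Z)$.

\begin{theorem}[{\cite[Sections 7, 8]{KKOP24}}]\label{thm:categorification}
The ring $K_0(\C_J)$ is a skew-symmetric cluster algebra with $f$ frozen variables, which are not inverted. The classes $[T_{i,a}]$ form a cluster, and the quiver of the word defining $J$ lies in the mutation class. Every cluster monomial is the class of a real simple module.
\end{theorem}

\section{Newton polytopes and Bongartz completion of real modules}\label{sec:newton}
In this section we fix a window $J$, and all modules lie in $\C_J$. The {\em constituents} of $g\in K$ are the simple modules occurring in the expansion of $g$ in the basis of simple classes.

\subsection{Newton polytopes of simple modules}\label{sec:polytope}

\begin{definition}[Complete family]
A finite family $\PP$ of pairwise commuting real simple modules is {\em complete} if its highest monomials generate the group $\MM$. A {\em $\PP$-monomial} is a tensor product of members of $\PP$.
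\end{definition}

Fix a complete family $\PP$. Let $G$ be the multiplicative group generated by its classes in the fraction field of $K$. The $\PP$-monomials are simple, so they are determined by their highest monomials, and non-isomorphic ones have linearly independent classes. Clearing denominators, we see that $G$ is linearly independent and that taking highest monomials gives an isomorphism $G\cong\MM$. We write $\mathbf x^\mu\in G$ for the element corresponding to $\mu\in\MM$.

\begin{lemma}\label{lem:laurent}
Let $V$ be a simple module.
\begin{itemize}
\item[(i)] If $V$ commutes with all members of $\PP$, then $[V]=\mathbf x^v$.
\item[(ii)] In general, $[V]=\mathbf x^v+\sum_{\mu<v}n_\mu\mathbf x^\mu$ with $n_\mu\in\mathbb Z_{\geq0}$. In particular, $K\subseteq\mathbb C[G]$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Choose $\PP$-monomials $W,W'$ with $vw=w'$. Then $V\otimes W$ is simple, so it is isomorphic to $W'$.

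(ii) Let $W$ be a large power of the product of all members of $\PP$. By \eqref{eqn:decrease} and Theorem \ref{thm:KKOP} (i), all composition factors of $V\otimes W$ commute with $\PP$. Apply (i) to them and divide by $[W]$.
\end{proof}

\begin{definition}[Support and Newton polytope]
For $g=\sum n_\mu\mathbf x^\mu\in K$, put $\supp(g)=\{\mu\mid n_\mu\neq0\}$. Its convex hull is the {\em Newton polytope} of $g$ with respect to $\PP$. We write $\supp(V)$ for $\supp([V])$.
\end{definition}

The support function of the Newton polytope computes $\lambda$, and no cancellation occurs between different simple modules.

\begin{proposition}\label{pro:support}
Let $P\in\PP$ and $0\neq g\in K$. With $S$ running over the constituents of $g$, we have
\[\max_{\mu\in\supp(g)}\langle\mu,p\rangle=\max_S\lambda(S,P),\qquad \max_{\mu\in\supp(g)}\langle p,\mu\rangle=\max_S\lambda(P,S).\]
In particular, for a simple module $V$, the number $\dd(V,P)$ is the width of the Newton polytope of $V$ in the direction $\langle-,p\rangle$.
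\end{proposition}
\begin{proof}
We prove the first equality; the second is symmetric. Grade $\mathbb C[G]$ by $\deg\mathbf x^\mu=\langle\mu,p\rangle$.

First let $V$ be a simple module commuting with $P$. Take $W$ as in the proof of Lemma \ref{lem:laurent} (ii), and let $V'$ be a composition factor of $V\otimes W$. The upper bounds of Theorem \ref{thm:KKOP} (i) for $\lambda(V',P)$ and $\lambda(P,V')$ add up to $0=\dd(V',P)$, so both are attained. Thus $\langle v',p\rangle=\lambda(V,P)+\langle w,p\rangle$. This shows that $[V]$ is homogeneous of degree $\lambda(V,P)$.

Now let $V$ be any simple module. For $N\gg0$, all composition factors of $V\otimes P^{\otimes N}$ commute with $P$. Apply Theorem \ref{thm:KKOP} (iii) to the real module $P^{\otimes N}$. We find that $[V][P]^N$ has top degree $\lambda(V,P)$, and that
\begin{equation}\label{eqn:top}
\text{the top homogeneous component of $[V][P]^N$ is }[V\nabla P^{\otimes N}].
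\end{equation}
Take one $N$ that works for all constituents of $g$. Their top components are linearly independent by Theorem \ref{thm:KKOP} (ii), and the equality follows.
\end{proof}

\begin{corollary}\label{cor:monomial}
Every element of $G\cap K$ is the class of a real simple module, and any two of these modules commute.
\end{corollary}
\begin{proof}
Let $g\in G\cap K$. By Proposition \ref{pro:support}, every constituent of $g$ commutes with $\PP$, so its class lies in $G$. Since $G$ is linearly independent, $g$ is a simple class. The other claims hold because $G\cap K$ is closed under products.
\end{proof}

Let us apply this to a seed of the cluster algebra $K_0(\C_J)$, with exchange matrix $(b_{wl})$ and cluster variables $[X_1],\ldots,[X_s]$. For a mutable vertex $l$, let $X_l'$ be the real simple module with
\begin{equation}\label{eqn:exchange}
[X_l][X_l']=\prod_w[X_w]^{[-b_{wl}]_+}+\prod_w[X_w]^{[b_{wl}]_+},
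\end{equation}
where $[b]_+=\max\{b,0\}$. Put $\hat y_l=\prod_wx_w^{b_{wl}}\in\MM$.

\begin{lemma}\label{lem:seed}
The family $\{X_1,\ldots,X_s\}$ is complete, and the following statements hold with respect to it.
\begin{itemize}
\item[(i)] For each mutable $l$, either $\hat y_l>1$ or $\hat y_l<1$.
\item[(ii)] $\langle\hat y_l,x_w\rangle\neq0$ if and only if $w=l$. Hence the $\hat y_l$ are multiplicatively independent.
\item[(iii)] Let $g\in K$, and suppose that $x_w$ has a negative exponent in some $\mu\in\supp(g)$. Then $w$ is mutable, and $\mu\hat y_w^{\,e}\in\supp(g)$ for some integer $e\neq0$.
\end{itemize}
\end{lemma}
\begin{proof}
The monomial $x_lx_l'$ is the highest monomial of one of the two terms in \eqref{eqn:exchange}. So mutation takes a basis of $\MM$ to a basis, and completeness follows by induction from the initial seed.

The two terms of \eqref{eqn:exchange} are the composition factors of $X_l\otimes X_l'$, which gives (i). The support of $X_l'$ has the form $\{\mu,\mu\hat y_l\}$, and $X_l'$ commutes with $X_w$ exactly when $w\neq l$. So (ii) follows from Proposition \ref{pro:support}.

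For (iii), recall that frozen variables never occur in denominators. If $w$ is mutable, then $g$ is also a Laurent polynomial in the cluster mutated at $w$. Hence the coefficient of each negative power of $[X_w]$ in $g$ is divisible by $1+\mathbf x^{\hat y_w}$.
\end{proof}

\subsection{Left Bongartz completion}

\begin{lemma}\label{lem:heads}
Let $M,T,T'$ be real simple modules such that $T$ and $T'$ commute. Suppose that $Z=M\nabla T$ and $Z'=M\nabla T'$ commute with $M$. Then $Z\otimes Z'$ is simple.
\end{lemma}
\begin{proof}
Theorem \ref{thm:KKOP} (ii) gives maps
\begin{gather*}
M\otimes M\otimes T\otimes T'\twoheadrightarrow M\otimes Z\otimes T'\cong Z\otimes M\otimes T'\twoheadrightarrow Z\otimes Z',\\
Z\otimes Z'\hookrightarrow T\otimes M\otimes Z'\cong T\otimes Z'\otimes M\hookrightarrow T\otimes T'\otimes M\otimes M.
\end{gather*}
So the head and the socle of $Z\otimes Z'$ are both isomorphic to the simple module $M^{\otimes2}\nabla(T\otimes T')$. This module occurs only once in $Z\otimes Z'$, which is therefore simple.
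\end{proof}

\begin{proposition}\label{pro:bongartz}
Let $L=L(m)$ be a real simple module. There is a complete family $\{P_1,\ldots,P_s\}$ with the following properties.
\begin{itemize}
\item[(i)] The $[P_j]$ are pairwise non-associate irreducible elements of $K$, and $p_1,\ldots,p_s$ is a basis of $\MM$.
\item[(ii)] $G\cap K$ consists of the monomials in the $[P_j]$ with non-negative exponents.
\item[(iii)] $L\cong\bigotimes_jP_j^{\otimes a_j}$ for some $a_j\geq0$. Up to order, this is the only prime factorization of $L$ in $\C$.
\end{itemize}
\end{proposition}
\begin{proof}
Let $T$ be one of the $T_{i,a}$. Apply Lemma \ref{lem:laurent} (ii) and Proposition \ref{pro:support} to the initial cluster. Together with \eqref{eqn:dual}, they give $\lambda(V,T)=\langle v,t\rangle$ for every simple $V$. In particular, $\lambda(L(m^Nt),T)=\lambda(L^{\otimes N},T)$. Theorem \ref{thm:KKOP} (iii) then gives
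\[L^{\otimes N}\nabla T\cong L(m^Nt).\]
By \eqref{eqn:decrease}, these $s$ modules commute with $L$ for $N\gg0$. By Lemma \ref{lem:heads}, they are real and commute with each other. Together with $L$, they form a complete family. Let $G$ be its group.

Each member of this family has a class that is a unit of the Laurent polynomial ring $\mathbb C[G]\supseteq K$. So its irreducible factors in $K$ are scalar multiples of elements of $G\cap K$. By Corollary \ref{cor:monomial}, these elements are the classes of commuting real simple modules $P_1,P_2,\ldots$, which we list without repetition. They generate $G\cong\mathbb Z^s$, and they are multiplicatively independent because $K$ is factorial. Hence there are $s$ of them. This proves (i), and (ii) follows from factoriality.

Since $[L]\in G\cap K$, we have $L\cong\bigotimes_jP_j^{\otimes a_j}$. A tensor factor of a simple module of $\C_J$ lies in $\C_J$, as one sees on highest monomials. So each $P_j$ is prime, and each tensor factor of $L$ is a product of some of the $P_j$. This proves (iii).
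\end{proof}

We call $\{P_1,\ldots,P_s\}$ a {\em left Bongartz completion} of $L$.

\subsection{Mutation}
Fix a left Bongartz completion $\{P_1,\ldots,P_s\}$. Supports refer to this family, and exponents refer to the basis $p_1,\ldots,p_s$. We call $P_j$ {\em central} if it commutes with every simple module of $\C_J$.

\begin{lemma}\label{lem:pole}
If $P_j$ is not central, then $p_j$ has a negative exponent in the support of some simple module.
\end{lemma}
\begin{proof}
Write $P=P_j$ and suppose the contrary. Then setting $[P]=0$ defines a homomorphism $K\to\mathbb C[[P_l]^{\pm1}\mid l\neq j]$. Its image has transcendence degree $s-1$, so its kernel is a prime ideal of height one. The kernel contains the irreducible element $[P]$, so it equals $[P]K$. By induction on $N$, an element of $K$ in which all exponents of $p_j$ are at least $N$ is divisible by $[P]^N$ in $K$.

Let $V$ be simple and $N\gg0$. By \eqref{eqn:top}, we can write $[V\nabla P^{\otimes N}]=g\,[P]^N$, where $g\in K$ and $\langle-,p_j\rangle$ is constant on $\supp(g)$. By Proposition \ref{pro:support}, all constituents of $g$ commute with $P$. Multiplication by $[P]^N$ takes them to distinct simple classes. So $g=[V']$ for a simple module $V'$, and $V'\otimes P^{\otimes N}\cong V\nabla P^{\otimes N}$. Theorem \ref{thm:KKOP} (ii) gives $V\cong V'$, so $V$ commutes with $P$. Thus $P$ is central, a contradiction.
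\end{proof}

\begin{proposition}\label{pro:mutation}
Suppose that $P_j$ is not central. Then there are an element $c_j\in\RA$ and a simple module $P_j'$ such that
\[\langle c_j,p_l\rangle=\delta_{jl}\ \text{ for all }l,\qquad \supp(P_j')=\{\mu,\mu c_j\}\ \text{ for some }\mu\in\MM.\]
The elements $c_j$ obtained in this way generate a subgroup of finite index in $\RA$.
\end{proposition}
\begin{proof}
Take a simple module as in Lemma \ref{lem:pole}, and tensor it with a large power of $\bigotimes_{l\neq j}P_l$. By \eqref{eqn:decrease}, all composition factors commute with the $P_l$ for $l\neq j$. At least one of them, say $V$, has a negative exponent of $p_j$ in its support. By Lemma \ref{lem:laurent} (i) and Proposition \ref{pro:bongartz} (ii), $V$ does not commute with $P_j$.

The support of $V$ lies in a coset of $\RA$. By Proposition \ref{pro:support}, the function $\langle-,p_l\rangle$ is constant on it exactly when $l\neq j$. So $\RA\subseteq\Hom(\MM,\mathbb Z)$ contains a non-zero multiple of the $j$-th dual basis vector. Since $\RA$ is a direct summand, it contains this vector itself. This is $c_j$, and
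\[[V]=\mathbf x^\nu Q(y),\qquad y=\mathbf x^{c_j},\]
for some $\nu\in\MM$ and some polynomial $Q$ in one variable.

The exponent of $p_j$ in $c_j$ is $\langle c_j,c_j\rangle=0$. So $y$ is a unit of the factorial ring $K'=K[[P_l]^{-1}\mid l\neq j]$, and the exponent of $p_j$ in $\nu$ is negative. Hence the prime element $[P_j]$ of $K'$ divides $Q(y)$. It therefore divides a linear factor $y-\alpha$, and $\alpha\in\mathbb C^\times$ because $y$ is a unit. Thus
\[g=[W]\,(y-\alpha)/[P_j]\in K\]
for some monomial $W$ in the $P_l$ with $l\neq j$.

By Proposition \ref{pro:support}, every constituent $S$ of $g$ satisfies $\dd(S,P_l)\leq\delta_{jl}$. Since $g$ has a negative exponent, not all constituents have their class in $G\cap K$. So some constituent $P_j'$ has $\dd(P_j',P_l)=\delta_{jl}$ for all $l$. Its support lies in a coset of $\RA$, so it has the required form by Proposition \ref{pro:support}.

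The $c_j$ are independent and $\RA$ has rank $s-f$. It remains to show that at most $f$ of the $P_l$ are central. Let $P_l$ be central. Adding it to the initial cluster gives a complete family with the same group as the initial cluster. Since $P_l$ commutes with every one-step mutation of the initial seed, Proposition \ref{pro:support} gives $\langle\hat y_w,p_l\rangle=0$ for every mutable vertex $w$ of that seed. By Lemma \ref{lem:seed} (ii), $p_l$ lies in the subgroup generated by the $f$ frozen monomials. As the $p_l$ are independent, the claim follows.
\end{proof}

\section{Self-extensions of real modules}

\subsection{The lower bound}
This bound does not use reality.

\begin{proof}[Proof of Theorem \ref{A-thm}]
Let $L\cong V_1\otimes\cdots\otimes V_r$ with all $V_j$ non-trivial. We have $\End(L)=\kk$, and $\Ext^1(L,L)$ is finite dimensional by Lemma \ref{lem:inject}. By Schlessinger's theorem \cite{Sch68}, $L$ has a universal deformation over a complete noetherian local $\kk$-algebra $(B,\mathfrak m)$ with tangent space $\Ext^1(L,L)$. The family
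\[(V_1)_{1+\tau_1}\otimes\cdots\otimes(V_r)_{1+\tau_r}\]
defines a local homomorphism $B\to B'=\kk[[\tau_1,\ldots,\tau_r]]$.

Let $\pi_{j,i}$ be the Drinfeld polynomials of $V_j$. The family is trivial modulo $\mathfrak mB'$, so
\[\prod_j\pi_{j,i}((1+\tau_j)u)\equiv\prod_j\pi_{j,i}(u)\pmod{\mathfrak mB'}\qquad(i\in I).\]
Let $\mathfrak p\supseteq\mathfrak mB'$ be a prime ideal. For each $j$, some $\pi_{j,i}$ is non-constant. Comparing roots in the domain $B'/\mathfrak p$, we see that the image of $\tau_j$ lies in $\kk$, so it is zero. Hence $B'/\mathfrak mB'$ has Krull dimension zero, and
\[r=\dim B'\leq\dim B\leq\dim_\kk\mathfrak m/\mathfrak m^2=\dim\Ext^1(L,L).\qedhere\]
\end{proof}

\subsection{The upper bound}
Let $L=L(m)$ be a real simple module and $E$ a self-extension of $L$. Let $c$ be a Laurent monomial in the $A_{i,a}$. By \eqref{eqn:gamma}, we can write
\[\gamma_E(c)=\gamma_L(c)\bigl(1+\ep\,\sigma_E(c)\bigr),\qquad\sigma_E(c)\in\kk(z).\]
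The function $\sigma_E(c)$ is additive in $c$ and linear in $E$. With $\psi_i=\dot\pi_i/\pi_i$, we have
\begin{equation}\label{eqn:sigma}
\sigma_E(A_{i,a})=\psi_i(z^{-1}a^{-1}q_i^{-1})-\psi_i(z^{-1}a^{-1}q_i).
\end{equation}

\begin{lemma}\label{lem:detect}
If $\sigma_E(A_{i,bq_i})$ is regular whenever $m_{i,b}>0$, then $E$ splits.
\end{lemma}
\begin{proof}
Suppose that $\psi_i(u)$ has a pole at some $u=b^{-1}$. Then $m_{i,b}>0$. Since there are finitely many poles, we may choose $b$ so that $b^{-1}q_i^{-2}$ is not a pole. By \eqref{eqn:sigma}, $\sigma_E(A_{i,bq_i})$ is then not regular, a contradiction. So $\psi_i$ is a polynomial. As $\deg\dot\pi_i\leq\deg\pi_i$ and $\dot\pi_i(0)=0$, we get $\psi_i=0$. Now apply Lemma \ref{lem:inject}.
\end{proof}

\begin{lemma}\label{lem:normalize}
For every simple module $V$, there is $\beta\in\kk(z)$ such that
\[(z-1)^{\oo(V,L)}(1+\ep\beta)\,R_{V,E}(z)\]
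is regular.
\end{lemma}
\begin{proof}
Identify $E$ with $L\otimes D$ as a $D$-module, and write $(z-1)^{\oo(V,L)}R_{V,E}=r_{V,L}+\ep\rho$. Suppose that $\rho$ has a pole of order $e\geq1$. In the coefficient of $\ep$ in the intertwining equation, all terms not involving $\rho$ are regular. So the leading coefficient of $\rho$ lies in $\Hom(V\otimes L,L\otimes V)$. Since $L$ is real, it equals $\alpha\,r_{V,L}(1)$ for some $\alpha\in\kk$, by Theorem \ref{thm:KKOP} (ii). Multiplication by $1-\ep\alpha(z-1)^{-e}$ lowers the pole order of $\rho$. We conclude by induction on $e$.
\end{proof}

Fix a component, and write $L\cong L_0\otimes L_1$, where the highest monomial $m_0$ of $L_0$ is the part of $m$ in this component. Both factors are real. Choose a window $J$ which contains $(i,b)$ and $(i,bq_i^2)$ whenever $Y_{i,b}$ divides $m_0$. Let $\{P_1,\ldots,P_s\}$ be a left Bongartz completion of $L_0$ in $\C_J$, with $L_0\cong\bigotimes_jP_j^{\otimes a_j}$.

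\begin{lemma}\label{lem:order}
If $P_j$ is not central, then $\sigma_E(c_j)$ has a pole of order at most $a_j$.
\end{lemma}
\begin{proof}
Let $P_j'$ and $\mu$ be as in Proposition \ref{pro:mutation}, and put $V=P_j'\otimes P_j$. We have $\dd(P_j',P_l)=\delta_{jl}$. By \eqref{eqn:decrease}, the composition factors of $V$ commute with all $P_l$. So their highest monomials are $\mu c_jp_j$ and $\mu p_j$.

Compose the regular maps given by Lemma \ref{lem:normalize} for $P_j'$ and for $P_j$. Since $\oo(P_j,L)=0$, we find that
\[\Theta=h\,\gamma_E(p_j'p_j)^{-1}\,\mathcal R_{V,E},\qquad h=(z-1)^{\oo(P_j',L)}(1+\ep\beta),\]
is rational and regular for some $\beta\in\kk(z)$. By naturality, $\Theta$ induces a regular map $S_z\otimes E\to E\otimes S_z$ for each composition factor $S$ of $V$. Evaluating on top weight spaces, we obtain two regular $D$-valued functions
\[h_+=h\,\gamma_E(\mu c_j/p_j'),\qquad h_-=h\,\gamma_E(\mu/p_j').\]

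By \eqref{eqn:form}, we have $\langle c,m\rangle=\langle c,m_0\rangle$ for $c\in\RA$. In particular, $\langle c_j,m\rangle=a_j\geq0$. Since $P_j'$ commutes with $L_1$, Theorem \ref{thm:KKOP} (i) and Proposition \ref{pro:support} give
\[\oo(P_j',L)=\sum_la_l\,\oo(P_j',P_l)=\sum_la_l\langle\mu c_j/p_j',p_l\rangle=\langle\mu c_j/p_j',m\rangle.\]
By \eqref{eqn:form}, the reduction of $h_+$ modulo $\ep$ has order $0$. So $h_+^{-1}$ is regular, and hence so is
\[h_-/h_+=\gamma_E(c_j)^{-1}=\gamma_L(c_j)^{-1}\bigl(1-\ep\,\sigma_E(c_j)\bigr).\]
As $\ord\gamma_L(c_j)^{-1}=a_j$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B-thm}]
A prime module involves only one component. So the uniqueness of the prime factorization follows from Proposition \ref{pro:bongartz} (iii), applied to each component. Let $r$ be the number of prime factors of $L$. It is the sum of all the $a_j$, over all components involved in $m$.

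Send $E$ to the list of the polar parts of the $\sigma_E(c_j)$, for all these components and all non-central $P_j$. By Lemma \ref{lem:order}, this is a linear map from $\Ext^1(L,L)$ to a space of dimension at most $r$.

Suppose that $E$ is in its kernel. In each window, the $c_j$ generate a subgroup of finite index in $\RA$, so $\sigma_E(c)$ is regular for all $c\in\RA$. By the choice of the windows, this includes every $A_{i,bq_i}$ with $m_{i,b}>0$. So $E$ splits, by Lemma \ref{lem:detect}. Thus $\dim\Ext^1(L,L)\leq r$, and Theorem \ref{A-thm} gives equality.
\end{proof}

\section{Self-extensions of imaginary prime modules}
In this section, $\g\neq\mathfrak{sl}_2$ and $k\geq2$ are fixed. We write $[1,k]=\{1,\ldots,k\}$. In the quiver of a seed, $b_{wl}>0$ counts the arrows $w\to l$.

\subsection{Multiple arrows outside oriented triangles}
We use the following part of Warkentin's theorem that every connected mutation-infinite quiver is mutation equivalent to a fork.

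\begin{theorem}[{\cite[Sections 2, 3]{War14}}]\label{thm:fork}
A connected quiver of infinite mutation type is mutation equivalent to a quiver $Q$ with the following properties: any two vertices are joined by at least two arrows, and $Q$ becomes acyclic after deleting one vertex.
\end{theorem}

\begin{lemma}\label{lem:choice}
For some window $J$, the cluster algebra $K_0(\C_J)$ has a seed with mutable vertices $1,\ldots,k$ such that:
\begin{itemize}
\item[(a)] $b_{ll'}\geq2$ for $1\leq l<l'\leq k$;
\item[(b)] there are no $1\leq l<l'\leq k$ and no vertex $w$, mutable or frozen, with $b_{wl}>0>b_{wl'}$;
\item[(c)] either $\hat y_l<1$ for all $l\in[1,k]$, or $\hat y_l>1$ for all $l\in[1,k]$.
\end{itemize}
\end{lemma}
\begin{proof}
Take a window given by $2N$ reduced words, with $N$ large. Let $h$ be the Coxeter number of $\Delta$. The word of the window is related by braid moves to the $Nh$-th power of a Coxeter word, and braid moves change the quiver by mutations \cite{SW21}. So the mutable part of the quiver is mutation equivalent to the triangle product of $\Delta$ and $A_{Nh-1}$, which is connected. Since $\Delta\neq A_1$, it contains the triangle product of $A_2$ and $A_6$ as a full subquiver. This is the quiver of the Grassmannian $\mathrm{Gr}(3,10)$, which has infinite mutation type \cite[Section 12]{FST08}.

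Choose a seed whose mutable part $Q$ is as in Theorem \ref{thm:fork}, with $Q\setminus\{\ast\}$ acyclic. For each mutable vertex $l\neq\ast$, record whether $\hat y_l>1$. Record also whether $b_{wl}\geq0$, for $w=\ast$ and for each frozen $w$. There are at most $2^{f+2}$ possible records, and $f$ does not depend on $N$. So for large $N$, some $k$ vertices have the same record.

Number these vertices along the acyclic order. Then (a) holds, and (c) holds by Lemma \ref{lem:seed} (i). Condition (b) holds for $w=\ast$ and for frozen $w$ because the records agree. For any other $w$, a failure of (b) would give an oriented triangle $w\to l\to l'\to w$ in $Q\setminus\{\ast\}$.
\end{proof}

\subsection{A prime module whose Newton polytope is a simplex}
Fix a seed as in Lemma \ref{lem:choice}. Supports now refer to its cluster $\{X_1,\ldots,X_s\}$, and exponents to the basis $x_1,\ldots,x_s$. Put
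\[V=X_1'\otimes\cdots\otimes X_k',\qquad L=L(x_1'\cdots x_k').\]
By \eqref{eqn:exchange}, we have
\[[V]=\sum_{\Omega\subseteq[1,k]}\mathbf x^{\mu_\Omega},\qquad\mu_\Omega=\mu_\emptyset\prod_{l\in\Omega}\hat y_l.\]
The $\mu_\Omega$ are distinct by Lemma \ref{lem:seed} (ii). So the supports of the composition factors of $V$ partition the set of the $\mu_\Omega$. The exponent of $x_w$ in $\mu_\Omega$ is
\begin{equation}\label{eqn:exponent}
\sum_{l\in\Omega}[b_{wl}]_++\sum_{l\in[1,k]\setminus\Omega}[-b_{wl}]_+-\begin{cases}1,&w\in[1,k],\\0,&\text{otherwise.}\end{cases}
\end{equation}
The same formulas hold for the product $X_l'\otimes X_{l+1}'$, with $\{l,l+1\}$ in place of $[1,k]$. We denote the four points of its support by $\nu_\Omega$, $\Omega\subseteq\{l,l+1\}$.

\begin{lemma}\label{lem:two}
Let $1\leq l<k$. Then $\dd(X_l',X_{l+1}')\geq2$. The module $X_l'\otimes X_{l+1}'$ has exactly two composition factors $H_l$ and $S_l$, with
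\[\supp(H_l)=\{\nu_\emptyset,\nu_{\{l\}},\nu_{\{l,l+1\}}\},\qquad\supp(S_l)=\{\nu_{\{l+1\}}\}.\]
\end{lemma}
\begin{proof}
By \eqref{eqn:exchange}, $X_{l+1}'\otimes X_{l+1}$ has a composition factor $W$ which is a cluster monomial containing $X_l$ exactly $b_{l,l+1}$ times. The module $X_l'$ commutes with $X_w$ exactly when $w\neq l$. So Theorem \ref{thm:KKOP} (i) gives
\[\dd(X_l',X_{l+1}')\geq\dd(X_l',W)=b_{l,l+1}\,\dd(X_l',X_l)\geq2.\]

Let $H_l$ be the composition factor whose support contains $\nu_{\{l\}}$. Both $x_l$ and $x_{l+1}$ have exponent $-1$ in $\nu_{\{l\}}$. By Lemma \ref{lem:seed} (iii), $\supp(H_l)$ also contains $\nu_\emptyset$ and $\nu_{\{l,l+1\}}$. Since $X_l'\otimes X_{l+1}'$ is not simple, the fourth point is the support of a second factor.
\end{proof}

Let $V_l^H$ and $V_l^S$ be obtained from $V$ by replacing $X_l'\otimes X_{l+1}'$ with $H_l$ and $S_l$ respectively. Then $[V]=[V_l^H]+[V_l^S]$. The support of $V_l^S$ consists of the $\mu_\Omega$ with $l\notin\Omega$ and $l+1\in\Omega$.

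\begin{lemma}\label{lem:simplex}
We have $\supp(L)=\{\mu_\emptyset,\mu_{[1,1]},\ldots,\mu_{[1,k]}\}$. The module $L$ occurs in no $V_l^S$, and it is the only simple module occurring in every $V_l^H$.
\end{lemma}
\begin{proof}
By condition (c), the highest monomial of $L$ is $\mu_\emptyset$ or $\mu_{[1,k]}$. By (a) and \eqref{eqn:exponent}, the exponent of $x_l$ is $-1$ in both $\mu_{[1,l-1]}$ and $\mu_{[1,l]}$. By Lemma \ref{lem:seed} (iii), these two points belong to the same composition factor. Hence $\supp(L)$ contains all the listed points.

The listed points are exactly those lying in the support of every $V_l^H$. So $L$ is a factor of every $V_l^H$ and of no $V_l^S$, and its support contains no other point. No point is left for a second common factor.
\end{proof}

\begin{proposition}\label{pro:prime}
The module $L$ is prime.
\end{proposition}
\begin{proof}
Suppose that $L\cong W\otimes W'$ with $W$ and $W'$ non-trivial. Both lie in $\C_J$. Since Laurent coefficients are non-negative, $\supp(L)=\supp(W)\cdot\supp(W')$. By Lemma \ref{lem:simplex} and Lemma \ref{lem:seed} (ii), the set $\supp(L)$ is affinely independent. It therefore contains no parallelogram, even a degenerate one with three or four collinear points. So one of the two supports, say that of $W$, is a single point.

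By Lemma \ref{lem:seed} (iii), this point has no negative exponent. Thus $W$ is a non-trivial cluster monomial, and $L\cong X_w\otimes L'$ for some vertex $w$ and some simple module $L'$.

Suppose that $w\in[1,k]$. The real module $X_w$ commutes with $L'$, hence with $L$. But $\supp(L)$ contains two points with ratio $\hat y_w$, and $\langle\hat y_w,x_w\rangle\neq0$. This contradicts Proposition \ref{pro:support}.

Suppose that $w\notin[1,k]$. Let $e$ be the largest $l\in[1,k]$ with $b_{wl}<0$, and put $e=0$ if there is none. By (b), we have $b_{wl}\leq0$ for $l\leq e$ and $b_{wl}\geq0$ for $l>e$. By \eqref{eqn:exponent}, $x_w$ has exponent $0$ in $\mu_{[1,e]}$. So it has exponent $-1$ in a point of $\supp(L')$. By Lemma \ref{lem:seed} (iii), $w$ is mutable and two points of $\supp(L')$ differ by a non-zero power of $\hat y_w$. But all ratios of points of $\supp(L')$ are monomials in $\hat y_1,\ldots,\hat y_k$. This contradicts Lemma \ref{lem:seed} (ii).
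\end{proof}

\subsection{First-order deformations}

\begin{lemma}\label{lem:lift}
Let $M$ and $N$ be real simple modules with $\dd(M,N)\geq2$. Suppose that $M\otimes N$ has length two, with head $H$ and socle $S$. Then for all $\alpha,\beta\in\kk$, the $U$-module $M_{1+\alpha\ep}\otimes_DN_{1+\beta\ep}$ has a submodule of class $2[S]$ with quotient of class $2[H]$.
\end{lemma}
\begin{proof}
Evaluate the regular maps $r_{M,N}(z)$ and $r_{N,M}(z^{-1})$ at $z=1+(\alpha-\beta)\ep$, and twist by $1+\beta\ep$. We obtain $D$-linear homomorphisms
\[\rho:M_{1+\alpha\ep}\otimes_DN_{1+\beta\ep}\to N_{1+\beta\ep}\otimes_DM_{1+\alpha\ep}\]
and $\rho'$ in the opposite direction. The composite $\rho\rho'$ is divisible by $(z-1)^{\dd(M,N)}$, so it is zero.

The reduction of $\rho$ modulo $\ep$ has image $H$. Hence the image of $\rho$ surjects onto $H$, and the kernel of this surjection contains $\ep H$. So $H$ occurs at least twice in the image of $\rho$. In the same way, $S$ occurs at least twice in the image of $\rho'$, which lies in the kernel of $\rho$. The source of $\rho$ has length four, so its kernel is the required submodule.
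\end{proof}

\begin{proof}[Proof of Theorem \ref{C-thm}]
By Proposition \ref{pro:prime}, it suffices to show that $\dim\Ext^1(L,L)\geq k$. For $\alpha=(\alpha_1,\ldots,\alpha_k)\in\kk^k$, put
\[\widetilde V=(X_1')_{1+\alpha_1\ep}\otimes_D\cdots\otimes_D(X_k')_{1+\alpha_k\ep}.\]
As a $U$-module it has class $2[V]$, so it contains $L$ exactly twice. By Lemmas \ref{lem:two} and \ref{lem:lift}, for each $1\leq l<k$ it has a two-step filtration whose pieces have classes $2[V_l^H]$ and $2[V_l^S]$, in some order.

We define subquotients $Z_0=\widetilde V,Z_1,\ldots,Z_{k-1}$ inductively. The $l$-th filtration induces a two-step filtration on $Z_{l-1}$. Let $Z_l$ be the piece which is a subquotient of the piece of class $2[V_l^H]$. By Lemma \ref{lem:simplex}, the discarded piece does not contain $L$. So $E_\alpha:=Z_{k-1}$ contains $L$ twice. Every composition factor of $E_\alpha$ occurs in all the $V_l^H$, so it is $L$, by the same lemma. Thus $E_\alpha$ is a self-extension of $L$.

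The top weight of $V$ occurs only in the factor $L$. So $E_\alpha$ has the same top weight space as $\widetilde V$, with the same action of the Cartan currents. Let $\pi_{l,i}$ be the Drinfeld polynomials of $X_l'$. After rescaling the class of $E_\alpha$ if necessary, we get
\[\frac{\dot\pi_i(u)}{\pi_i(u)}=\sum_{l=1}^k\alpha_l\,u\frac{d}{du}\log\pi_{l,i}(u)\qquad(i\in I).\]
The right-hand side is linear in $\alpha$. By taking residues, we see that it vanishes for all $i$ only if $\alpha$ is a linear relation between the exponent vectors of $x_1',\ldots,x_k'$.

There is no such non-zero relation. Indeed, by (c) there is one sign such that
\[x_l'=x_l^{-1}\prod_wx_w^{[\pm b_{wl}]_+}\qquad\text{for all }l\in[1,k].\]
By (a), the exponents of $x_1,\ldots,x_k$ in these monomials form a triangular matrix with diagonal entries $-1$. Hence the image of the linear map of Lemma \ref{lem:inject} has dimension at least $k$.
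\end{proof}

\begin{remark}
By Theorem \ref{B-thm}, the module $L$ constructed above is imaginary, and so is every counterexample to Conjecture \ref{conj}.
\end{remark}

\begin{thebibliography}{KKKO15}

\bibitem[Cao23]{Cao23} P. Cao, \emph{$F$-invariant in cluster algebras}, arXiv:2306.11438.

\bibitem[Cao26]{Cao26} P. Cao, \emph{Newton polytopes in cluster algebras and $\tau$-tilting theory}, arXiv:2602.07929.

\bibitem[CFM26]{CFM26} P. Cao, R. Fujita and K. Murakami, \emph{Partial $F$-invariants and cluster categorifications}, arXiv:2609.08781.

\bibitem[CGY23]{CGY23} P. Cao, Y. Gyoda and T. Yurikusa, \emph{Bongartz completion via $c$-vectors}, Int. Math. Res. Not. (2023).

\bibitem[Cha02]{Cha02} V. Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), 357--382.

\bibitem[CMY13]{CMY13} V. Chari, A. Moura and C. Young, \emph{Prime representations from a homological perspective}, Math. Z. \textbf{274} (2013), 613--645.

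\bibitem[CP01]{CP01} V. Chari and A. Pressley, \emph{Weyl modules for classical and quantum affine algebras}, Represent. Theory \textbf{5} (2001), 191--223.

\bibitem[FST08]{FST08} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. \textbf{201} (2008), 83--146.

\bibitem[FM01]{FM01} E. Frenkel and E. Mukhin, \emph{Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras}, Comm. Math. Phys. \textbf{216} (2001), 23--57.

\bibitem[FR99]{FR99} E. Frenkel and N. Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999), 163--205.

\bibitem[FO21]{FO21} R. Fujita and S.-j. Oh, \emph{Q-data and representation theory of untwisted quantum affine algebras}, Comm. Math. Phys. \textbf{384} (2021), 1351--1407.

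\bibitem[HL10]{HL10} D. Hernandez and B. Leclerc, \emph{Cluster algebras and quantum affine algebras}, Duke Math. J. \textbf{154} (2010), 265--341.

\bibitem[HL16]{HL16} D. Hernandez and B. Leclerc, \emph{A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules}, J. Eur. Math. Soc. \textbf{18} (2016), 1113--1159.

\bibitem[KKKO15]{KKKO15} S.-J. Kang, M. Kashiwara, M. Kim and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015), 377--396.

\bibitem[KK19]{KK19} M. Kashiwara and M. Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019), 2263--2295.

\bibitem[KKOP20]{KKOP20} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020), 1039--1077.

\bibitem[KKOP24]{KKOP24} M. Kashiwara, M. Kim, S.-j. Oh and E. Park, \emph{Monoidal categorification and quantum affine algebras II}, Invent. Math. \textbf{236} (2024), 837--924.

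\bibitem[Lec03]{Lec03} B. Leclerc, \emph{Imaginary vectors in the dual canonical basis of $U_q(\mathfrak n)$}, Transform. Groups \textbf{8} (2003), 95--104.

\bibitem[Sak26]{Sak26} H. Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\bibitem[Sch68]{Sch68} M. Schlessinger, \emph{Functors of Artin rings}, Trans. Amer. Math. Soc. \textbf{130} (1968), 208--222.

\bibitem[SW21]{SW21} L. Shen and D. Weng, \emph{Cluster structures on double Bott--Samelson cells}, Forum Math. Sigma \textbf{9} (2021), e66.

\bibitem[War14]{War14} M. Warkentin, \emph{Exchange graphs via quiver mutation}, Ph.D. thesis, Technische Universit\"at Chemnitz, 2014.

\end{thebibliography}

\end{document}
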